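# A short proof of the Fredholm theorem for wave operators on contour-weighted Sobolev spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Amar recently proved that wave operators on exponentially decaying perturbations of stationary spacetimes with compact Cauchy surface are Fredholm on Sobolev spaces weighted by complex contours. We prove this from one kernel comparison and one global energy estimate. The proof covers vector bundles, pseudodifferential absorption, all four propagators and uniformity in parameters. It does not need the high-energy resolvent bounds assumed in the original theorem. We also correct the wavefront clause of that theorem.

## 1. Introduction

Duistermaat and Hörmander [DH] constructed Feynman parametrices modulo smooth kernels. Fredholm realizations on asymptotically Minkowski spacetimes are due to Gell-Redman, Haber and Vasy [GHV], using Vasy's method [V], and to Gérard and Wrochna [GW], using approximate diagonalization. For compact Cauchy surfaces, Bär and Strohmaier [BS] treated the Dirac operator on a finite time interval. Shen and Wrochna [SW] extended this to asymptotically static spacetimes.

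Amar [A] introduced Sobolev spaces whose exponential weight in time depends on the time frequency. His main result [A, Theorem 4.3, announced as Theorem 1.3] says that wave-type operators with complex absorption are Fredholm on them. The earlier results do not cover these spaces, and I know of no other proof.

**The idea.** A constant weight $e^{gt}$ adds a first-order damping term to the wave operator. A frequency-dependent weight does the same, up to an error that decays in time. The hypotheses say that this damping has a definite sign near $t=\pm\infty$. A bounded monotone function of $t$ then supplies as much damping as we like on any bounded time interval, and absorbs all decaying errors. So one application of Gårding's inequality controls an entire half of the characteristic set.

| Ingredient in [A] | Replacement here |
|---|---|
| Product-type calculus and a full symbol calculation for conjugated operators | One kernel difference, bounded by Young's inequality |
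| Two radial estimates, joined by propagation of singularities with absorption | One global energy estimate |
| Compact inclusions between contours, via Cauchy transforms | Rellich's theorem |
| Assumed high-energy resolvent bounds | Invertibility on a bounded arc |

**What is new.** Besides the shorter proof, the high-energy hypothesis and the restriction $|g'|<1$ on the contours are removed. One wavefront inclusion printed in [A] is false when read point by point. Section 7 gives a counterexample. We prove the version that the argument of [A] supports, and extend it to finite times. We do not discuss the application of the theorem to Dirac indices.

**Credit.** The spaces, the operator class, the isometry $T$ and the starting formula (4.1) come from [A], but no result of [A] is used. Monotone time weights are the classical hyperbolic energy method. Their use with a regularizer and the sharp Gårding inequality follows Hörmander [Hö1]. Comparing the Cauchy kernel of a curve with that of a line is classical [Mu]. Inverting the stationary model to gain compactness follows Melrose [M].

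## 2. The theorem

### Notation and standard facts

Let $M=\mathbb R_t\times\Sigma$ with $\Sigma$ closed. Write covectors as $\zeta=(\sigma,\xi)$, and let $D_t=-i\partial_t$. Functions take values in a Hermitian bundle pulled back from $\Sigma$, and $\langle\cdot,\cdot\rangle$ is the $L^2$ product for a product density. With $\Delta\ge0$ a Laplacian on $\Sigma$, set
$$\Lambda(\lambda)=(1+\lambda^2+\Delta)^{1/2},\qquad \|v\|_s=\|\Lambda(D_t)^sv\|_{L^2}.$$
This is the norm of $H^s$. An operator *has order $m$* if it is bounded $H^s\to H^{s-m}$ for all $s$. Let $\mathcal S$ be the space of smooth sections whose derivatives all decay faster than every exponential in $t$.

Let $S^m$ be the usual symbol class, with estimates uniform in $t$. Let $\Psi^m$ be the corresponding pseudodifferential operators whose kernels decay away from the diagonal, with all derivatives, faster than every exponential in $|t-t'|$. This is the small b-calculus with bounded coefficients. *Stationary* means invariant under time translation. Fix a translation-invariant left quantization $\operatorname{Op}$ with kernels supported in $|t-t'|\le1$. Microsupports $WF'$ and elliptic sets are taken in the compact space $\bar S$ obtained by adding $t=\pm\infty$ to the cosphere bundle.

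We use the standard symbol calculus and Sobolev boundedness of $\Psi^m$ [Hö2, §18.1; M]. In particular, if $A\in\Psi^m$ has principal symbol $a$, then $[t,A]$ has principal symbol $i\partial_\sigma a$, and
$$e^{zt}Ae^{-zt}=A+z[t,A]\mod\Psi^{m-2},\tag{2.1}$$
locally uniformly in $z\in\mathbb C$. We also use two classical results.

* **Sharp Gårding inequality** [LN; Hö2, Theorem 18.1.14]. If $S\in\Psi^{2s}$ has a nonnegative Hermitian principal symbol, then $\operatorname{Re}\langle Sv,v\rangle\ge-C\|v\|_{s-1/2}^2$, uniformly for bounded families.
* **Plemelj formula** [Mu]. Let $F$ be smooth and rapidly decreasing on a smooth graph over $\mathbb R$. As $w$ tends from below to a point of the graph, $\int F(z)(w-z)^{-1}dz$ tends to $i\pi F$ at that point plus the principal value.

### Spaces

A *contour* is the image of $\phi(\lambda)=\lambda+ig(\lambda)$, where $g$ is real and $g^{(n)}=O(\langle\lambda\rangle^{-n})$ for all $n\ge0$. Write $\hat u(z)=\int e^{-izt}u\,dt$. The space $H^s_g$ consists of the functionals on $\mathcal S$ of the form
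$$u=\frac1{2\pi}\int e^{i\phi(\lambda)t}\,\hat v(\lambda)\,\phi'(\lambda)\,d\lambda,\qquad v\in H^s.$$
Lemma 1 shows that $u$ determines $v$, and we write $v=Tu$. For $u\in\mathcal S$, Cauchy's theorem gives $\widehat{Tu}=\hat u\circ\phi$. Hence
$$TD_t=\phi(D_t)T,\qquad tT=\phi'(D_t)\,T\,t.\tag{2.2}$$

Fix contours $\Gamma=(\Gamma_-,\Gamma_+)$ for the two ends, with data $g_\pm,\phi_\pm,T_\pm$. Put $g_0=0$ and $T_0=1$. Take a partition of unity $\chi_-+\chi_0+\chi_+=1$ in $t$, with $\chi_0$ compactly supported and $\chi_\pm$ supported in $\pm t>1$. Let $\tilde\chi_j$ have the same kind of support and equal $1$ near $\operatorname{supp}\chi_j$. Define
$$\mathcal H^s=\mathcal H^s_\Gamma=\{u:\chi_ju\in H^s_{g_j}\text{ for all }j\},\qquad \|u\|_{s,\Gamma}^2=\sum_j\|T_j\chi_ju\|_s^2.$$
This is the space $H^s_{b,\Gamma}$ of [A]. Put $\mathcal H^\infty=\bigcap_s\mathcal H^s$ and $\mathcal H^{-\infty}=\bigcup_s\mathcal H^s$.

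### Operators

An exponent $\eta$ is *admissible* at the end $\pm$ if $\operatorname{Im}\eta>0$ and $\Gamma_\pm+\eta$ lies above $\Gamma_\pm$ with a uniform gap. An operator $A\in\Psi^m$ is *admissible*, written $A\in\Psi^m_\Gamma$, if at each end
$$\chi_\pm A=\chi_\pm\Big(A_\pm+\sum_{\eta,n}|t|^ne^{i\eta|t|}A_{\eta n}\Big)+e^{-\nu\langle t\rangle}R.\tag{2.3}$$
Here the sum is finite, its exponents are admissible, $A_\pm,A_{\eta n}\in\Psi^m$ are stationary, $R\in\Psi^m$, and $\nu>\mu_\pm:=\sup g_\pm-\inf g_\pm$. The same formula defines the symbol class $S^m_\Gamma$.

The set $WF_\Gamma(u)\subset\bar S$ consists of the points at which no $A\in\Psi^0_\Gamma$ with $Au\in\mathcal H^\infty$ is elliptic.

### Hypotheses

**(H1)** $L=P+iQ\in\Psi^2_\Gamma$, where $P,Q\in\Psi^2$ and $Q-Q^*\in\Psi^1$. The operator $P$ is differential, and its principal symbol $p$ is the dual form of a Lorentzian metric of signature $(+,-,\dots,-)$. The limits $p_\pm$ at the ends are Lorentzian. The covector $dt$ is timelike for $p$ and $p_\pm$, and $\partial_t$ is timelike for $p_\pm$.

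Thus $L$ is elliptic off $\{p=0\}\subset\bar S$. This set splits into two compact *halves* $\mathcal C$, on which $\partial_\sigma p$ has sign $\kappa=+1$ (future directed) or $\kappa=-1$. Near the ends, $\sigma\ne0$ on both. Let $p_1$ be the principal symbol of $\operatorname{Im}P=(P-P^*)/2i$.

**(H2)** Each half $\mathcal C$ has a sign $\varepsilon$ with the following two properties.

* (a) For some $c>0$, we have $\varepsilon\,(g_\pm(\sigma)\partial_\sigma p+p_1)\ge c|\zeta|$ on $\mathcal C$ when $\pm t$ and $|\zeta|$ are large.
* (b) $Q$ agrees microlocally near $\mathcal C$ with some $\tilde Q\in\Psi^2$ satisfying
$$\varepsilon\operatorname{Re}\langle\tilde Qv,v\rangle\ge-C\|v\|_0^2-C\|\langle t\rangle^{-1}v\|_{1/2}^2.$$

**(H3)** Write the stationary models as $L_\pm=\hat L_\pm(D_t)$. Then $\hat L_\pm(z):H^2(\Sigma)\to L^2(\Sigma)$ is invertible for every $z\in\Gamma_\pm$.

Put $\alpha=\varepsilon\kappa$, and call $t=\alpha\infty$ the *source end* of $\mathcal C$. The four cases are:

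| | $\varepsilon$, future-directed half | $\varepsilon$, past-directed half | Respective source ends |
|---|---|---|---|
| retarded | $-$ | $+$ | past, past |
| advanced | $+$ | $-$ | future, future |
| Feynman | $-$ | $-$ | past, future |
| anti-Feynman | $+$ | $+$ | future, past |

**Theorem.** *Assume (H1)–(H3).*

**(i)** *For all $s\in\mathbb R$ and $k\ge1$, the operator*
$$L:\{u\in\mathcal H^s:Lu\in\mathcal H^{s-2+k}\}\longrightarrow\mathcal H^{s-2+k}$$
*is Fredholm. Its kernel and index do not depend on $s$ or $k$. There is an operator $E$, bounded $\mathcal H^{s-1}\to\mathcal H^s$ for all $s$, such that $EL-1$ and $LE-1$ have finite rank and range in $\mathcal H^\infty$. The adjoint $L^*$ satisfies (H1)–(H3) with the conjugate contours $\bar\Gamma$ and opposite signs, and $E^*$ is such a parametrix for it.*

**(ii)** *For $f\in\mathcal H^{-\infty}$ we have $WF_\Gamma(Ef)\subset WF_\Gamma(f)\cup\{p=0\}$. If $WF_\Gamma(f)$ misses $\mathcal C\cap\{\alpha t>t_0\}$ for some $t_0\in\mathbb R$, then so does $WF_\Gamma(Ef)$. In particular, if $WF_\Gamma(f)$ misses $\mathcal C$ over its source end, then so does $WF_\Gamma(Ef)$.*

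**(iii)** *For small $\delta>0$, all $s$ and all $N\ge1-s$,*
$$\|u\|_{s,\Gamma}\le C\big(\|Lu\|_{s-1,\Gamma}+\|\operatorname{sech}(\delta t)u\|_{-N,\Gamma}\big),\tag{2.4}$$
*and $\operatorname{sech}(\delta t):\mathcal H^s\to\mathcal H^{-N}$ is compact. The same holds for $L^*$. The constants are uniform for families satisfying the hypotheses uniformly.*

Here "uniformly" has the following meaning. The operators in (H1), (H2) and (2.3) stay in bounded sets. In (2.3), $\nu$ is fixed, the number of terms and the powers $n$ are bounded, and the exponents stay in a compact admissible set. The constants and neighbourhoods in (H1) and (H2) are uniform. Finally, $\hat L_\pm(z)^{-1}$ is uniformly bounded between some fixed pair of Sobolev spaces on each bounded arc of $\Gamma_\pm$.

## 3. Two preliminary lemmas

**Lemma 1.** *$T:H^s_g\to H^s$ is a well-defined bijection, $\mathcal S$ is dense in $H^s_g$ for the norm $\|Tu\|_s$, and the $L^2$ pairing identifies the dual space with $H^{-s}_{-g}$.*

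*Proof.* We first show that $T\mathcal S$ is dense in $H^s$. Expanding in eigenfunctions of $\Delta$ reduces this to functions of $t$ alone. Suppose that $F\in\langle\lambda\rangle^sL^2$ and $\int F\,(\hat u\circ\phi)\,d\lambda=0$ for all $u\in\mathcal S$. Let $\mathfrak m$ be the finite measure on the contour obtained by pushing forward $Fe^{-\phi^2}d\lambda$.

Testing with translated Gaussians gives $\int e^{izy}d\mathfrak m(z)=0$ for all real $y$. Multiply by $e^{-iwy}$ and integrate over $y>0$ or $y<0$. This gives $\int(z-w)^{-1}d\mathfrak m(z)=0$ for large $|\operatorname{Im}w|$, hence for all $w$ off the contour. Applying $\bar\partial_w$ in the sense of distributions gives $\mathfrak m=0$. So $F=0$, which proves density.

If $u$ is represented by $v$, and $\bar T$ is the map for $-g$, then
$$\langle u,\psi\rangle=\langle\phi'(D_t)v,\bar T\psi\rangle\qquad(\psi\in\mathcal S).$$
Since $1\le|\phi'|\le C$, all the assertions follow from the density of $T\mathcal S$ and $\bar T\mathcal S$. ∎

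A *cutoff* is an operator in $\Psi^0$ with scalar principal symbol whose kernel is supported in a band $|t-t'|\le C$ and is translation invariant near each end. Cutoffs form a $*$-algebra of admissible operators. It contains microlocal partitions of unity on $\bar S$, and the smooth functions of $t$ that are constant near each end. We say that $B=1$ *near* a set if $WF'(1-B)$ misses that set.

**Lemma 2.**

*(a) Admissible operators form a filtered algebra, and their adjoints are admissible for $\bar\Gamma$. Modulo admissible operators of one order lower, each admissible operator is $\operatorname{Op}(a)$ with $a$ admissible, and $\operatorname{Op}(a)\operatorname{Op}(a')=\operatorname{Op}(aa')$.*

*(b) If cutoffs $B,B'$ have disjoint microsupports, then $B\Psi^m_\Gamma B'\subset\Psi_\Gamma^{-\infty}:=\bigcap_N\Psi_\Gamma^{-N}$.*

*(c) If $A\in\Psi^m_\Gamma$ is elliptic on the microsupport of a cutoff $B$, then $B=GA+R$ with $G\in\Psi_\Gamma^{-m}$ and $R\in\Psi_\Gamma^{-1}$.*

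*Proof.* Admissible exponents are closed under addition, and $\eta\mapsto-\bar\eta$ takes them to the admissible exponents for $\bar\Gamma$. Let $A$ be stationary. By (2.1), $A\,t^ne^{i\eta t}-t^ne^{i\eta t}A$ is a sum of terms $t^le^{i\eta t}A_l$. Each $A_l$ is stationary, one order lower, and microsupported in $WF'(A)$. A product containing a remainder $e^{-\nu\langle t\rangle}R$ is again a remainder. So (a) and (b) follow by applying the ordinary calculus to (2.3) term by term.

For (c), let $a$ and $b$ be principal symbols, with $b$ independent of $t$ near the ends and supported where $a$ is elliptic. Near an end put $y=a_\pm^{-1}(a_\pm-a)$ on $\operatorname{supp}b$. Then
$$ba^{-1}=b(1+y+\dots+y^{N-1})a_\pm^{-1}+by^Na^{-1}.$$
Since $y$ decays exponentially, the last term is a remainder for large $N$. Thus $ba^{-1}\in S_\Gamma^{-m}$, and we take $G=\operatorname{Op}(ba^{-1})$. ∎

## 4. Conjugation by $T$

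Call $A\in\Psi^m$ *rapidly decaying* if $A\in e^{-N\langle t\rangle}\Psi^m$ for all $N$. Call it *one-sided* at the end $\pm$ if every $Au$ vanishes on a fixed half-line $\pm t\le-C$.

**Lemma 3.**

*(a) If $A\in\Psi^m$ is rapidly decaying, then $T'AT^{-1}$ has order $m$, for the maps $T,T'$ of any two contours.*

*(b) Let $A\in\Psi^m_\Gamma$ be one-sided at an end, and let $T,g$ belong to that end. Then $TAT^{-1}$ has order $m$.*

*(c) If moreover $A=A'D_t+A''$ with $A',A''\in\Psi_\Gamma^{m-1}$ one-sided at that end, then*
$$TAT^{-1}=A+[t,A]\,g(D_t)+K+R,$$
*where $K$ and $tK$ have order $m-1$, and $R$ has order $m-2$.*

*Proof.* Say that a family $G(\lambda,\lambda')$ of operators on $\Sigma$ has *type $m$* if
$$\|\Lambda(\lambda')^{s-m}G(\lambda,\lambda')\Lambda(\lambda')^{-s}\|\le C_{s,N}\langle\lambda-\lambda'\rangle^{-N}\quad\text{for all }s,N.$$
We have $\|\Lambda(\lambda)^r\Lambda(\lambda')^{-r}\|\le C\langle\lambda-\lambda'\rangle^{|r|}$. So Young's inequality shows that $\hat v\mapsto\int G(\cdot,\lambda')\hat v(\lambda')\,d\lambda'$ defines an operator of order $m$.

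Define operators $a(t,z)$ on $\Sigma$, entire in $z$, by $A(e^{izt}f)=e^{izt}a(t,z)f$. Freezing the coefficients of $e^{yt}Ae^{-yt}$ at time $t_0$ gives the stationary operator $a(t_0,D_t+iy)$. It has order $m$, uniformly in $t_0$ and bounded real $y$. By Plancherel's theorem,
$$\|\Lambda(\lambda)^{s-m}a(t,\lambda+iy)\Lambda(\lambda)^{-s}\|\le C,$$
and likewise for all $t$-derivatives. All bounds on $a$ below refer to these norms.

Let $\hat a$ be the transform of $a$ in $t$. Take $u\in\mathcal S$ and $v=Tu$. By Cauchy's theorem, $Au=\frac1{2\pi}\int e^{izt}a(t,z)\hat u(z)\,dz$ along the contour. If $A$ is rapidly decaying or one-sided at $+\infty$, Fubini's theorem gives, for $\operatorname{Im}w<\inf g$,
$$\widehat{Au}(w)=\frac1{2\pi}\int\hat a\big(w-\phi(\lambda'),\phi(\lambda')\big)\,\hat v(\lambda')\,\phi'(\lambda')\,d\lambda'.\tag{4.1}$$

**Part (a).** Here $\hat a$ is entire in its first variable and rapidly decreasing in horizontal strips. So (4.1) holds for $w$ on the second contour, and its kernel has type $m$.

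**Parts (b) and (c).** By time reversal it suffices to treat the end $+\infty$. We have $\hat\chi_+(w)=\widehat{\chi_+'}(w)/iw$, and the transform of $t^ne^{i\eta t}\chi_+$ is $(i\partial_w)^n\hat\chi_+(w-\eta)$. Hence, by (2.3),
$$\beta(w,z):=w\,\hat a(w,z)$$
extends holomorphically to $\operatorname{Im}w<\nu$, apart from poles at the exponents $\eta$. Away from these poles, $\beta$ and its $w$-derivatives decrease rapidly in the strip $|\operatorname{Im}w|\le\mu_+$. In particular, (4.1) continues to all $w$ below the contour.

For $0\le r\le1$ put $\phi_r(\lambda)=\lambda+irg(\lambda)$. The height of $\phi_r(\lambda')+\eta$ above the curve $\phi_r(\mathbb R)$ is affine in $r$, and is uniformly positive for $r=0$ and $r=1$. The curves are uniformly Lipschitz. Therefore $\phi_r(\lambda)-\phi_r(\lambda')$ stays in the strip and at a fixed distance from the poles. Write
$$\phi_r(\lambda)-\phi_r(\lambda')=(\lambda-\lambda')\,y_r,\qquad y_r=1+ir\int_0^1g'\big(\lambda'+x(\lambda-\lambda')\big)\,dx,$$
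and note that $|y_r|\ge1$.

We compare $TAu$ with
$$A^gv:=\frac1{2\pi}\int e^{i\lambda't}a(t,\phi(\lambda'))\,\hat v(\lambda')\,d\lambda'.$$
The transform of $A^gv$ in the lower half-plane is $\frac1{2\pi}\int\hat a(w-\lambda',\phi(\lambda'))\hat v(\lambda')\,d\lambda'$. Take boundary values here and in (4.1). By Plemelj's formula, $\widehat{A^gv}(\lambda)$ and $\widehat{TAu}(\lambda)$ are the cases $r=0$ and $r=1$ of
$$\frac i2\beta(0,\phi(\lambda))\hat v(\lambda)+\frac1{2\pi}\,\mathrm{p.v.}\!\int\frac{F_r(\lambda,\lambda')}{\lambda-\lambda'}\hat v(\lambda')\,d\lambda',\qquad F_r=\frac{\phi_r'(\lambda')}{y_r}\,\beta\big((\lambda-\lambda')y_r,\phi(\lambda')\big).$$
The first term does not depend on $r$, and neither does $F_r$ on the diagonal. Hence $TAT^{-1}=A^g+K$, where $K$ has the nonsingular frequency kernel
$$G=\frac{F_1-F_0}{2\pi(\lambda-\lambda')}.$$

Every term of $\partial_\lambda^n\partial_rF_r$ contains a factor $g'(\lambda')$ or $\partial_\lambda^l\partial_ry_r$. These factors are $O(\langle\lambda-\lambda'\rangle/\langle\lambda'\rangle)$. So $\langle\lambda'\rangle\partial_\lambda^n(F_1-F_0)$ has type $m$ for $n\le2$. By Taylor's formula, $\langle\lambda'\rangle G$ and $\langle\lambda'\rangle\partial_\lambda G$ have type $m$ too. Since $t$ acts as $i\partial_\lambda$,
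$$K\langle D_t\rangle\ \text{ and }\ tK\langle D_t\rangle\ \text{ have order }m.\tag{4.2}$$

Next, apply Cauchy's formula on a circle surrounding the closure of the range of $g$. With (2.1) it gives
$$A^g=\frac1{2\pi i}\oint e^{zt}Ae^{-zt}\,(z-g(D_t))^{-1}dz=A+[t,A]g(D_t)+R,$$
where $R$ has order $m-2$. This proves (b). In case (c), (2.2) gives $K=K'\phi(D_t)+K''$, where $K'$ and $K''$ belong to $A'$ and $A''$. Now apply (4.2) to these two operators. ∎

**Corollary 4.**

*(a) Every $A\in\Psi^m_\Gamma$ is bounded $\mathcal H^s\to\mathcal H^{s-m}$. If $A$ is rapidly decaying, or one-sided at the end $j$, then $T_jA:\mathcal H^s\to H^{s-m}$ is bounded.*

*(b) $\mathcal H^s$ is a Hilbert space, independent of the partition $\chi_j$. It contains $\mathcal S$ densely, and its dual is $\mathcal H^{-s}_{\bar\Gamma}$.*

*(c) Let $A\in\Psi^m_\Gamma$ be elliptic on the microsupport of a cutoff $B$. If $u\in\mathcal H^{-\infty}$ and $Au\in\mathcal H^{s-m}$, then $Bu\in\mathcal H^s$, and*
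$$\|Bu\|_{s,\Gamma}\le C(\|Au\|_{s-m,\Gamma}+\|u\|_{s-1,\Gamma}).$$
*Consequently $Bu\in\mathcal H^\infty$ whenever $WF'(B)$ misses $WF_\Gamma(u)$.*

*Proof.* (a) For the second claim, write $T_jAu=\sum_l(T_jA\tilde\chi_lT_l^{-1})\,T_l\chi_lu$. Either $A\tilde\chi_l$ is rapidly decaying, or $l=j$ and it is one-sided. So Lemma 3 applies. Applying this to $\chi_jA$ gives the first claim.

(b) Independence of the partition follows from (a). The map $u\mapsto(\chi_ju)_j$ into $\bigoplus_jH^s_{g_j}$ has the left inverse $(u_j)\mapsto\sum\tilde\chi_ju_j$, which is bounded by Lemma 3. Completeness, density and duality therefore follow from Lemma 1.

(c) The inequality follows from Lemma 2(c). For the regularity, take a cutoff $B'=1$ near $WF'(B)$, also microsupported in the elliptic set, and write $B'=GA+R$. By Lemma 2(b), $Bu=BGAu+BRB'u$ modulo $\mathcal H^\infty$. So if all such cutoffs map $u$ into $\mathcal H^r$, they map it into $\mathcal H^{\min(r+1,s)}$. Iterate. The last assertion follows by a partition of unity. ∎

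## 5. The energy estimate

Fix a half $\mathcal C$ with signs $\varepsilon,\kappa,\alpha$. By (H1), (H2) and the symbol estimates, we can choose a neighbourhood $\mathcal O$ of $\mathcal C$ on which $Q=\tilde Q$ microlocally, and constants $c,t_1>0$, so that on $\mathcal O$, for large $|\zeta|$,
$$\begin{gathered}\kappa\,\partial_\sigma p\ge c|\zeta|,\\ |\sigma|\ge c|\zeta|\quad\text{and}\quad\varepsilon(g_\pm\partial_\sigma p+p_1)\ge2c|\zeta|\quad\text{when }\pm t\ge t_1.\end{gathered}\tag{5.1}$$
Choose the partition so that $\tilde\chi_\pm$ is supported in $\pm t>t_1$.

**Proposition 5.** *Let $B$ be a cutoff microsupported in $\mathcal O$. Let $\rho(t)\ge0$ be smooth and constant near each end, with $\alpha\rho'\ge0$. If*
$$X:=\|\rho LBu\|_{s-1,\Gamma}+\|u\|_{s-1/2,\Gamma}<\infty,$$
*then $\rho Bu\in\mathcal H^s$ and $\|\rho Bu\|_{s,\Gamma}\le CX$.*

*Proof.* **Step 1: the multiplier.** Let $\omega\in S^1$ be positive, scalar, elliptic and stationary, and equal to $|\sigma|$ where $|\sigma|\ge c|\zeta|$ and $|\zeta|\ge1$. Let $\psi(t)$ be nondecreasing and constant near each end, with $\psi'=1$ on $[-t_2,t_2]$. For $\gamma>0$ and $0<\tau\le1$ put
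$$h=\rho\,e^{\alpha\gamma\psi},\qquad \Omega_\tau=\operatorname{Re}\operatorname{Op}\Big(\frac{\omega^{s-1/2}}{1+\tau\omega}\Big),\qquad A=\Omega_\tau h.$$
Each $A$ lies in $\Psi_\Gamma^{s-3/2}$, and the family is bounded in $\Psi_\Gamma^{s-1/2}$ as $\tau\to0$. Its principal symbol is $a=h\,\omega^{s-1/2}(1+\tau\omega)^{-1}$. Let $H_p$ be the Hamilton field of $p$. Since $\alpha\rho'\ge0$, on $\mathcal O$ we have
$$\varepsilon\,aH_pa\ge a^2\Big(\gamma\psi'|\partial_\sigma p|-(|s|+2)\frac{|H_p\omega|}{\omega}\Big).$$
Near the ends $|H_p\omega|/\omega=|\partial_tp|/|\sigma|$, which is $o(1)|\zeta|$ as $|t|\to\infty$.

Let $C_1$ be any constant. Choose first $t_2$ and then $\gamma$ large. Then (5.1) gives, on $\mathcal O\cap\operatorname{supp}\chi_j$, for each $j$, all $\tau$ and large $|\zeta|$,
$$\varepsilon\big(a^2(g_j\partial_\sigma p+p_1)+aH_pa\big)\ge\big(c+C_1\langle t\rangle^{-2}\big)a^2|\zeta|.\tag{5.2}$$
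Indeed, the sign condition in (5.1) gives this for $|t|\ge t_2$, and the term with $\gamma$ gives it for $|t|\le t_2$.

Below, constants in $O(\cdot)$ may depend on $h$, but not on $\tau$ or $u$. Constants called $C_0$ are also independent of $h$. We write $O_r(X)$ for an element of $H^r$ of norm $O(X)$.

**Step 2: the conjugated equation.** Put $w=ABu\in\mathcal H^1$ and $W=\|w\|_{1/2,\Gamma}$. Fix $j\in\{-,0,+\}$ and drop it from the notation. Choose a cutoff $\Theta$, microsupported in $\mathcal O$, with $\Theta=1$ near $WF'(B)$. Set
$$v=T\chi w,\qquad U=T\tilde\chi u,\qquad L'=\tilde\chi\Theta^*L\Theta\tilde\chi.$$
Then $v\in H^1$ and $\|v\|_0+\|U\|_{s-1/2}=O(X)$.

For $j=\pm$, the principal symbols of $L'$, $\chi AB$ and $\chi[A,L]B$ can be taken supported where $|\sigma|\ge c|\zeta|$ and $|\zeta|\ge 1$. They are therefore divisible by $\sigma$, so Lemma 3(c) applies to all three operators. For $j=0$ its conclusion is trivial, because $T=1$ and $g=0$. The contributions of $(1-\tilde\chi)u$ are smoothing by Lemma 2(b). Hence
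$$v=\chi ABU+O_1(X),\qquad T\chi[A,L]Bu=\chi[A,L]BU+O_0(X).\tag{5.3}$$

Now apply $T$ to the identity
$$\tilde\chi L\chi w+\chi[A,L]Bu=\chi ALBu+\tilde\chi[L,\chi]w.$$
By Lemma 2(b), $(L'-\tilde\chi L)\chi AB\in\Psi_\Gamma^{-\infty}$, uniformly in $\tau$. Also $T\chi ALBu=O_{-1/2}(X)$, since $A$ ends with the factor $\rho$. With $K$ the error term of Lemma 3(c) for $L'$, we obtain
$$\big(L'+[t,L']g(D_t)\big)v+\chi[A,L]BU=\mathcal E+O_{-1/2}(X),\qquad \mathcal E=T\tilde\chi[L,\chi]w-Kv.\tag{5.4}$$
The operators $K$ and $tK$ have order $1$, and $[L,\chi]\in\Psi^1$ is rapidly decaying. None of them depends on $h$. By (2.2) and Corollary 4(a), $\|\langle t\rangle\mathcal E\|_{-1/2}\le C_0W$.

**Step 3: pairing.** Pair (5.4) with $v$ and take $\varepsilon$ times the imaginary part. By (H2b), the contribution of $Q$ to $\varepsilon\operatorname{Im}\langle L'v,v\rangle$ satisfies
$$\varepsilon\operatorname{Re}\langle Q\Theta\tilde\chi v,\Theta\tilde\chi v\rangle\ge-C_0W\|\langle t\rangle^{-1}v\|_{1/2}-O(X^2).$$
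The rest of the first term of (5.4) contributes $\varepsilon\langle Yv,v\rangle$, where
$$Y=\operatorname{Im}\big(\tilde\chi\Theta^*P\Theta\tilde\chi+[t,L']g(D_t)\big).$$
Composing on the right with $g(D_t)$ multiplies a left symbol by $g(\sigma)$. For $j=\pm$ the result is again a symbol, because $L'$ is microsupported in $|\sigma|\ge c|\zeta|$. So $Y\in\Psi^1$, up to an operator of order $0$. Near the microsupport of $\chi B$, its principal symbol is $p_1+g\,\partial_\sigma p$.

By (5.3), replacing $v$ by $\chi ABU$ in the remaining terms on the left costs $O(X^2)$. Thus
$$\begin{aligned}\varepsilon\langle Y\chi ABU,\chi ABU\rangle&+\varepsilon\operatorname{Im}\langle\chi[A,L]BU,\chi ABU\rangle\\&\le C_0W\|\langle t\rangle^{-1}v\|_{1/2}+O(X)(X+W).\end{aligned}\tag{5.5}$$

**Step 4: positivity.** The principal symbol of $[A,P]$ is $iH_pa$. That of
$$[A,iQ]=\Omega_\tau[h,iQ]+[\Omega_\tau,iQ]h$$
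is Hermitian, because $h$ and $\Omega_\tau$ are self-adjoint with scalar principal symbols and $Q-Q^*\in\Psi^1$. Let $b$ be the principal symbol of $B$. Up to $O(X^2)$, the left side of (5.5) is then $\langle SU,U\rangle$, with $S$ bounded in $\Psi^{2s}$. The principal symbol of $S$ is $\chi^2|b|^2$ times the left side of (5.2).

Apply the sharp Gårding inequality to $\chi^2|b|^2$ times the difference of the two sides of (5.2). Its error is $O(\|U\|_{s-1/2}^2)=O(X^2)$. Using (5.3) once more, we get
$$c\|v\|_{1/2}^2+C_1\|\langle t\rangle^{-1}v\|_{1/2}^2\le C_0W\|\langle t\rangle^{-1}v\|_{1/2}+O(X)(X+W).$$
Sum over $j$, and recall that $\sum_j\|v_j\|_{1/2}^2=W^2$. Since $C_0$ does not depend on $h$, we may fix $C_1\ge3C_0^2/(2c)$. Then
$$C_0W\|\langle t\rangle^{-1}v_j\|_{1/2}\le\tfrac c6W^2+C_1\|\langle t\rangle^{-1}v_j\|_{1/2}^2.$$
So $W=O(X)$, uniformly in $\tau$.

Let $\tau\to0$. By weak compactness, $\Omega_0hBu\in\mathcal H^{1/2}$ with norm $O(X)$. Since $\Omega_0$ is elliptic, Corollary 4(c) gives $\|hBu\|_{s,\Gamma}=O(X)$. Multiply by $e^{-\alpha\gamma\psi}$ to conclude. ∎

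## 6. Proof of the theorem

Let $B$ and $\rho$ be as in Proposition 5, with $B=1$ near $\mathcal C$. The compact set
$$Z=\operatorname{supp}\rho\cap WF'(B)\cap WF'(1-B)$$
misses $\{p=0\}$. Since $[L,B]=(1-B)LB-BL(1-B)$, Lemma 2(b) gives, for every cutoff $B'=1$ near $Z$,
$$\rho LB=\rho BL+\rho[L,B]B'\mod\Psi_\Gamma^{-\infty}.\tag{6.1}$$

**Global regularity.** Suppose $u\in\mathcal H^{s-1/2}$ and $Lu\in\mathcal H^{s-1}$. Take $\rho=1$, and take $B'$ microsupported in the elliptic set of $L$. Corollary 4(c) and (6.1) control $LBu$ in $\mathcal H^{s-1}$, so Proposition 5 controls $Bu$ in $\mathcal H^s$. Do this for both halves, and use Corollary 4(c) on the rest of $\bar S$. The result is
$$\|u\|_{s,\Gamma}\le C\big(\|Lu\|_{s-1,\Gamma}+\|u\|_{s-1/2,\Gamma}\big).\tag{6.2}$$
By iteration, $u\in\mathcal H^{-\infty}$ and $Lu\in\mathcal H^{s-1}$ imply $u\in\mathcal H^s$.

**Part (iii).** For $R\ge1$, splitting according to whether $\Lambda(D_t)\ge R$ gives
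$$\|v\|_{s-1/2}\le R^{-1/2}\|v\|_s+C_R\|1_{|D_t|\le R}\,v\|_{-N}.$$
Apply this to $v=T_j\chi_ju$, and fix $R$ so large that the first term is absorbed in (6.2). For $j=0$, the second term is bounded by $C\|\operatorname{sech}(\delta t)u\|_{-N,\Gamma}$.

For $j=\pm$, the operators $\hat L_j(z)$ are elliptic on $\Sigma$, because $\partial_t$ is timelike. By (H3) and continuity, their inverses are bounded $H^{-N-2}(\Sigma)\to H^{-N}(\Sigma)$ on the arc $\phi_j([-R,R])$. Since $T_jL_j=\hat L_j(\phi_j(D_t))T_j$,
$$\|1_{|D_t|\le R}\,T_j\chi_ju\|_{-N}\le C\|T_jL_j\chi_ju\|_{-N-2}.$$
Now write
$$L_j\chi_ju=\chi_jLu+\big([L_j,\chi_j]+\chi_j(L_j-L)\big)\cosh(\delta t)\cdot\operatorname{sech}(\delta t)u.$$
The operator $[L_j,\chi_j]\cosh(\delta t)$ is rapidly decaying. The operator $\chi_j(L_j-L)\cosh(\delta t)$ is one-sided. It is admissible for small $\delta$, because the conditions on $\eta$ and $\nu$ are open. Corollary 4(a) now gives (2.4).

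The exponent $i\delta$ is admissible, so $\operatorname{sech}(\delta t)$ and $t\operatorname{sech}(\delta t)$ are admissible operators. By (2.2), $T_j\chi_j\operatorname{sech}(\delta t)$ therefore maps $\mathcal H^s$ boundedly into $\langle t\rangle^{-1}H^s$. By Rellich's theorem, this space embeds compactly in $H^{s-1}\subset H^{-N}$.

Every constant above depends only on the quantities listed after the theorem and on seminorms of the cutoffs. In a uniform family the cutoffs can be taken in a bounded set. To do so, glue $p$ to $p_\pm$ beyond a fixed large time, call the result $\tilde p$, and quantize fixed functions of $\tilde p/|\zeta|^2$ near each half. This proves uniformity.

Finally, passing to $L^*$ and $\bar\Gamma$ replaces $g_\pm,p_1,Q$ by $-g_\pm,-p_1,-Q^*$. It replaces $\hat L_\pm(z)$ by $\hat L_\pm(\bar z)^*$. So (H1)–(H3) hold with opposite signs, and everything above applies to $L^*$.

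**Part (i).** By global regularity, the case $(s,k)$ is the case $(s+k-1,1)$, with equivalent norms. So take $k=1$. By (iii), $L$ has closed range, and both $\ker L\subset\mathcal H^\infty_\Gamma$ and $\ker L^*\subset\mathcal H^\infty_{\bar\Gamma}$ are finite dimensional. By Corollary 4(b), the annihilator of the range is $\ker L^*$. Hence $L$ is Fredholm, with index $\dim\ker L-\dim\ker L^*$.

Choose bases $u_i$ of $\ker L$ and $u_l^*$ of $\ker L^*$, and families $\varphi_i,\varphi_l^*\in\mathcal S$ biorthogonal to them. Put
$$\Pi=\sum_i\langle\cdot,\varphi_i\rangle u_i,\qquad \Pi'=\sum_l\langle\cdot,u_l^*\rangle\varphi_l^*.$$
Let $Ef$ be the unique $u$ with $Lu=(1-\Pi')f$ and $\Pi u=0$. This definition is independent of $s$, and $E:\mathcal H^{s-1}\to\mathcal H^s$ is bounded by the open mapping theorem. We have $LE=1-\Pi'$ and $EL=1-\Pi$. Taking adjoints gives the assertion about $E^*$.

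**Part (ii).** Put $u=Ef$, so that $WF_\Gamma(Lu)=WF_\Gamma(f)$. Suppose $Af\in\mathcal H^\infty$, with $A$ elliptic at a point where $p\ne0$. Then $AL$ is elliptic there and $ALu\in\mathcal H^\infty$. Corollary 4(c) gives the first inclusion.

For the second assertion, fix $t_0'>t_0$. Choose $B=1$ near $\mathcal C$, microsupported in $\mathcal O$, so that $WF'(B)\cap\{\alpha t\ge t_0'\}$ misses $WF_\Gamma(f)$. Consider all $\rho$ as in Proposition 5 with support in $\{\alpha t>t_0'\}$. By the first inclusion, $Z$ misses $WF_\Gamma(u)$. So (6.1) gives $\rho LBu\in\mathcal H^\infty$.

Suppose that $\rho Bu\in\mathcal H^{s-1/2}$ for all these $\rho$. This holds for some $s$. Given $\rho$, choose $\tilde\rho$ of the same kind, equal to $1$ near $\operatorname{supp}\rho$. Choose also a cutoff $\tilde B=1$ near $WF'(B)$, microsupported in $\mathcal O$. For $u'=\tilde\rho Bu\in\mathcal H^{s-1/2}$, Lemma 2(b) gives
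$$\rho L\tilde Bu'=\rho LBu,\qquad \rho\tilde Bu'=\rho Bu\qquad\text{modulo }\mathcal H^\infty.$$
Proposition 5, applied to $\tilde B$ and $u'$, gives $\rho Bu\in\mathcal H^s$. By induction $\rho Bu\in\mathcal H^\infty$. Since $t_0'>t_0$ was arbitrary, the second assertion follows. The last assertion follows because $WF_\Gamma(f)\cap\mathcal C$ is compact. ∎

## 7. Comparison with the statement in [A]

### Hypotheses

We have $\partial_\sigma p=2g^{-1}(\zeta,dt)$ in the notation of [A]. So (H2a) is the definiteness condition of that paper, understood, as in [A, Proposition 3.17], in the elliptic sense.

In [A], $\varepsilon Q$ is near $\mathcal C$ the sum of an operator with nonnegative real part and an operator of order $0$. This gives (H2b) without its last term. That term covers the variant in a footnote of [A], where on a bounded time interval only the principal symbol has a sign. To see this, write $Q=\sum\rho_iQ\rho_i$ modulo $\Psi^0$, with $\sum\rho_i(t)^2=1$, and apply sharp Gårding to the middle piece near $\mathcal C$.

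The fibre metric and density in [A] may depend smoothly on $e^{-|t|}$ near the ends. The inner product is then $\langle H\cdot,\cdot\rangle$ for a positive endomorphism $H$, and $H^{\pm1/2}$ are admissible by Taylor's formula. Conjugation by $H^{1/2}$ reduces this to our setting.

### The wavefront clause

The wavefront inclusions in [A, Theorem 4.3] consist of the elliptic inclusion in (ii), together with the claim
$$WF_\Gamma(Ef)\cap\mathcal C\subset WF_\Gamma(f)\quad\text{over the source end of }\mathcal C.\tag{7.1}$$
The estimate invoked there requires control of $f$ on the whole half over that end. It therefore yields the last sentence of (ii). That sentence gives (7.1) whenever $WF_\Gamma(f)$ misses the half over that end, for example when $f$ is compactly supported. For general $f$, the inclusion is false, because singularities still travel around $\Sigma$ at infinite time.

**Example.** Let $\Sigma=\mathbb R/2\pi\mathbb Z$ and $L=D_t^2-D_x^2$. Take $g_\pm=-1$ for the retarded case, or $g_\pm(\lambda)=-\frac12\tanh(\lambda-\frac12)$ for the Feynman case.

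Let $\vartheta$ be smooth and constant on $[-2,2]$, with $\vartheta(y+4\pi)=\vartheta(y)+1$. Put $a=e^{-\vartheta^2}$. For $F\in H^s(\mathbb R)$ supported in $[-\frac12,\frac12]$, set
$$u_F=a(t+x)F(t-x)$$
on the strip $|t-x|<1$, which embeds in $M$, and extend by zero. Then
$$Lu_F=-4a'(t+x)F'(t-x).$$
Since $a$ has Gaussian decay, $F\mapsto u_F$ is bounded into $\{u\in\mathcal H^s:Lu\in\mathcal H^{s-1}\}$.

The function $Lu_F$ vanishes for $|x|<\frac12$ modulo $2\pi$. So $WF_\Gamma(Lu_F)$ has no point over $x=0$. But if $F$ is real and singular at $0$, then $u_F$ is singular at every point $\zeta_n=(-2\pi n,0;dt-dx)$. Their limit $\zeta_\infty$ is a future-directed null covector over $t=-\infty$, $x=0$. It lies in $WF_\Gamma(u_F)=WF_\Gamma(ELu_F)$. So (7.1) fails for $f=Lu_F$.

No other Fredholm inverse $E$ satisfies (7.1). Suppose one did. Take compactly supported cutoffs $A_n$, elliptic at $\zeta_n$, whose microsupports shrink to $\zeta_\infty$. For each $F$, some $A_nELu_F$ would be smooth. By Baire's theorem, for one $n$ the map $F\mapsto A_nELu_F$ would be bounded into $H^{s+1}$. Since $EL-1$ is compact, $F\mapsto A_nu_F\in H^s$ would then be compact. Now take $F(y)=\lambda^{-s}e^{i\lambda y}\varphi(y)$, where $\varphi$ is a bump function with $\varphi(0)\ne0$. As $\lambda\to\infty$, these functions tend weakly to zero, while $\|A_nu_F\|_s$ stays bounded below. This is a contradiction.
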